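# Abelian quotients do not increase the minimal permutation degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mu(G)$ be the least degree of a faithful permutation representation of a finite group $G$. We prove the conjecture of Easdown, Kovács and Praeger that $\mu(G/N)\le\mu(G)$ whenever $G/N$ is abelian, and we determine all groups with $\mu(G/G')=\mu(G)$. We also prove sharp analogues for the representation dimension and the essential dimension of $p$-groups.

## 1. Introduction

All groups are finite, $G'=[G,G]$, and $\mu(1)=0$.

A quotient of $G$ can have a much larger minimal degree than $G$. Neumann [Ne] observed that direct powers of the dihedral group $D_8$ have quotients of exponentially larger degree. The following conjecture goes back to work of Easdown and Praeger [EP] and of Kovács and Praeger [KP1] in 1988–89.

**Conjecture.** If $G/N$ is abelian, then $\mu(G/N)\le\mu(G)$.

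### Previous results

Kovács and Praeger [KP1] proved the conjecture when $G/N$ is elementary abelian. They deduced it from a sharp bound on the order of $G/G'$, for which they also found the cases of equality. In [KP2] they studied the structure of a minimal counterexample. Franchi [Fr] proved the conjecture for $p$-groups with an abelian maximal subgroup. The general case is recorded as open in [PS, §5] and [Mo, §1].

### New results

**Theorem A.** *If $G\le S_n$, then $\mu(G/G')\le n$. Hence $\mu(G/N)\le\mu(G)$ whenever $G/N$ is abelian.*

Equivalently, every abelian section of $S_n$ is isomorphic to a subgroup of $S_n$.

Call a transitive permutation group *basic* if it is one of the following:

* a regular cyclic group of prime power order greater than $1$;
* $C_2\times C_2$ or $D_8$, of degree $4$;
* the extraspecial group $2^{1+4}_+=D_8\circ D_8$, of degree $8$.

Call a permutation group *standard* if it is the full direct product of its transitive constituents and all of these are basic.

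**Theorem B.** *A group $G\le S_n$ satisfies $\mu(G/G')=n$ if and only if it is standard. Hence a finite group satisfies $\mu(G/G')=\mu(G)$ if and only if it is a direct product of an abelian group and copies of $D_8$ and $2^{1+4}_+$.*

For a field $k$, let $\operatorname{rdim}_k(G)$ be the least dimension of a faithful representation of $G$ over $k$, and let $\operatorname{ed}_k(G)$ be the essential dimension.

**Theorem C.** *Let $G$ be a $p$-group, $G/N$ an abelian quotient, and $k$ a field of characteristic different from $p$.*

1. *If $p$ is odd and $k$ contains a primitive $p$th root of unity, then $\operatorname{rdim}_k(G/N)\le\operatorname{rdim}_k(G)$.*
2. *If $p=2$ and $\sqrt{-1}\in k$, then $\operatorname{rdim}_k(G/N)\le\frac32\operatorname{rdim}_k(G)$.*

*Both constants are best possible over every such field. The same statements hold for $\operatorname{ed}_k$.*

Meyer and Reichstein [MR, Theorem 1.5] showed that no linear bound holds for arbitrary quotients. When $k$ contains all $p$-power roots of unity, $\operatorname{rdim}_k(G/G')$ is just the number of generators of $G$. Over $\mathbb C$, Theorem C is therefore the bound of Isaacs [Is1]; see also [Mo, Theorem F]. Its new content is for smaller fields, where the orders of the cyclic factors matter.

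### Method

Our weighted sums resemble those of [MR, Theorem 1.2 and §2]. There the minimal faithful dimension of a $p$-group is a weighted sum over a flag in its socle, and such sums can be compared by summation by parts.

For an abelian group $A$ we sum by parts twice, and the weights remain nonnegative. This reduces Theorem A to a separate bound on the order of each subgroup $p^iA$. In the spirit of [KP1], we bound these orders through central sections of transitive groups. The additional ingredient is Lemma 3.2: a single long cycle controls all central sections of a transitive permutation module.

## 2. The weighted flag

Write $x_+=\max(x,0)$. When a prime $p$ is fixed, logarithms are to base $p$. Abelian quotients are written additively.

If $A$ is a direct sum of cyclic groups of prime power orders $q_1,\dots,q_d>1$, then $\mu(A)=\sum q_j$ (see [Jo]).

Let $A=\bigoplus_j\mathbb Z/p^{a_j}$ with all $a_j\ge1$. The flag $F_i=A[p]\cap p^iA$ satisfies $\dim F_i=\#\{j:a_j>i\}$, so
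$$\mu(A)=\sum_{i\ge1}(\dim F_{i-1}-\dim F_i)\,p^i .$$
This is $p$ times the formula of [MR, Theorem 1.2] for $A$ over $\mathbb Q(\zeta_p)$. Put
$$\ell_i(A)=\log|p^iA|=\sum_{u\ge i}\dim F_u=\sum_j(a_j-i)_+ .$$

Let $v_0=p-1$, and $v_i=p^{i-1}(p-1)^2$ for $i\ge1$. For $a\ge1$ we have $\sum_{i<a}v_i=p^a-p^{a-1}$. Summing again gives
$$p^a-1=\sum_{i\ge0}v_i\,(a-i)_+\qquad(a\ge0).\tag{1}$$
The number of cyclic summands of $A$ is $d(A)=\ell_0(A)-\ell_1(A)$. Therefore
$$\mu(A)=\sum_{i\ge0}w_i\,\ell_i(A),\qquad w_0=p,\quad w_1=p(p-2),\quad w_i=v_i\ \ (i\ge2).\tag{2}$$

All $w_i$ are positive, except that $w_1=0$ when $p=2$. Applying (2) to each Sylow subgroup, we see that *a proper quotient of an abelian group has strictly smaller $\mu$*.

## 3. Central sections and long cycles

Let a $p$-group $P$ act by automorphisms on a $p$-group $X$. Define $c_P(X)$ to be the maximum of $\log|U/V|$ over all $P$-invariant subgroups $V\trianglelefteq U\le X$ such that $P$ acts trivially on $U/V$. For the conjugation action write $c(P)=c_P(P)$. Thus $\log|P/P'|\le c(P)$.

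**Lemma 3.1.**

1. *If $Q\le P$ and $Y\le X$ is $P$-invariant, then $c_P(Y)\le c_P(X)\le c_Q(X)$.*
2. *If $Y\trianglelefteq X$ is $P$-invariant, then $c_P(X)\le c_P(Y)+c_P(X/Y)$.*
3. *For every $g\in P$ we have $c_P(X)\le\log|C_X(g)|$.*
4. *If $G$ is a subdirect product of $p$-groups $P_j$, and $X\trianglelefteq G$ has projections $X_j$, then $c_G(X)\le\sum_jc_{P_j}(X_j)$.*

*Proof.* Part 1 is immediate. Part 2 follows from $|U:V|=|U\cap Y:V\cap Y|\cdot|UY:VY|$.

For part 3, the map $u\mapsto u^{-1}u^g$ sends $U$ into $V$, and its nonempty fibres are cosets of $C_U(g)$. So $|U:V|\le|C_U(g)|$.

Part 4 follows from parts 1 and 2 applied to $X\le\prod X_j$. ∎

**Lemma 3.2.** *Let a $p$-group $P$ act transitively on $\Delta$. If some $g\in P$ has a cycle of length at least $q$ on $\Delta$, then*
$$c_P(\mathbb F_p^{\Delta})\le|\Delta|/q .$$

*Proof.* We use induction on $|P|$. If $P$ is cyclic, a generator acts as a $|\Delta|$-cycle and fixes only the constant vectors. Lemma 3.1(3) gives $c_P(\mathbb F_p^\Delta)\le1\le|\Delta|/q$.

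Otherwise $g$ lies in a maximal subgroup $N$. This subgroup is normal, so it contains all conjugates of $g$, and $P$ permutes the $N$-orbits transitively. Hence *every* $N$-orbit $\Gamma$ contains a cycle of length at least $q$ of some element of $N$. By Lemma 3.1 and induction,
$$c_P(\mathbb F_p^\Delta)\le c_N(\mathbb F_p^\Delta)\le\sum_\Gamma c_N(\mathbb F_p^\Gamma)\le\sum_\Gamma|\Gamma|/q=|\Delta|/q.\qquad∎$$

Now let $P\le\operatorname{Sym}(\Delta)$ be a transitive $p$-group of degree $p^r$. Choose a chain $P=H_0>H_1>\dots>H_r$ with successive indices $p$, where $H_r$ is a point stabilizer. It defines block systems $\Delta_j=P/H_j$, with $|\Delta_j|=p^j$. Let $P^{[j]}$ be the group induced on $\Delta_j$, so that $P^{[0]}=1$ and $P^{[r]}=P$.

Since $H_j/H_{j+1}\cong C_p$, we have $P^{[j+1]}\le C_p\wr P^{[j]}$. So the kernel of $P^{[j+1]}\to P^{[j]}$ embeds $P$-equivariantly in $\mathbb F_p^{\Delta_j}$. In particular,
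$$\text{the kernel of }P\to P^{[r-i]}\text{ has exponent dividing }p^i.\tag{3}$$

For $D\ge1$ put
$$\gamma(D)=\frac{(p-2)(D-1)}{p-1}\ge0,\qquad\text{so that}\qquad 1+\frac{D-1}{p-1}=D-\gamma(D).$$

**Lemma 3.3.** *Suppose that $P$ has exponent at least $p^e$, where $e\ge1$, and put $D=p^{r-e}$. Then for $0\le i<e$,*
$$c(P^{[r-i]})\le(e-i)D-\gamma(D).$$

*Proof.* Put $\delta=r-e$ and $b_j=c_P(\mathbb F_p^{\Delta_j})$. By Lemma 3.1,
$$c(P^{[r-i]})\le b_0+\dots+b_{r-i-1}.$$
Clearly $b_0=1$. For $j\ge1$ the group $P^{[j]}$ is nontrivial, so Lemma 3.2 gives $b_j\le p^{j-1}$.

For $j>\delta$, (3) shows that $P^{[j]}$ has an element of order at least $p^{e-(r-j)}=p^{j-\delta}$. The order of a permutation of $p$-power order is the length of its longest cycle. So Lemma 3.2 gives $b_j\le D$ for these $j$. Therefore
$$c(P^{[r-i]})\le1+\sum_{j=1}^{\delta}p^{j-1}+(e-i-1)D=(e-i)D-\gamma(D).\qquad∎$$

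## 4. Proof of Theorem A

From now on $A=G/G'$, and $\varphi:G\to A$ is the natural map.

**Proposition 4.1.** *Let $G\le S_n$ be a $p$-group. Let its nontrivial transitive constituents $P_j$ have degrees $p^{r_j}$ and exponents $p^{e_j}$. Put*
$$D_j=p^{r_j-e_j},\qquad T=\bigoplus_j(\mathbb Z/p^{e_j})^{D_j}.$$
*Then $\ell_i(A)\le\ell_i(T)$ for every $i\ge0$. Consequently $\mu(A)\le\mu(T)\le n$.*

*Proof.* Fix $i$. Let $Q_j=P_j^{[r_j-i]}$ if $e_j>i$, and let $Q_j=1$ otherwise. In both cases the kernel of $P_j\to Q_j$ has exponent dividing $p^i$. The same is then true of the kernel $K$ of $G\to\prod Q_j$.

The surjective homomorphism $G\to p^iA$, $g\mapsto p^i\varphi(g)$, is therefore trivial on $K$. So $p^iA$ is an abelian quotient of $G/K$, which is a subdirect product of the $Q_j$. Lemmas 3.1(4) and 3.3 give
$$\ell_i(A)\le c(G/K)\le\sum_jc(Q_j)\le\sum_j(e_j-i)_+D_j=\ell_i(T).$$
The weights in (2) are nonnegative, so $\mu(A)\le\mu(T)=\sum_jp^{r_j}\le n$. ∎

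The passage to arbitrary groups is a known reduction (cf. [EP], [KP2]). We give the details because Section 5 uses them.

Let $G\le\operatorname{Sym}(\Omega)$ with $|\Omega|=n$. Choose $H\le G$ minimal subject to $HG'=G$. By minimality, every maximal subgroup of $H$ contains $H\cap G'$. Hence $H'\le\Phi(H)$, and $H$ is nilpotent. Write $H=\prod_pH_p$ as the product of its Sylow subgroups.

Each $H$-orbit has the form $H/L=\prod_pH_p/L_p$. Let $\Omega_p$ be the disjoint union, over all $H$-orbits, of those sets $H_p/L_p$ that have more than one point. Then $H_p$ acts faithfully on $\Omega_p$.

A sum of pairwise coprime integers greater than $1$ is at most their product, with equality only when there is exactly one term. Thus $\sum_p|\Omega_p|\le n$. By Proposition 4.1,
$$\mu(A)\le\mu(H/H')=\sum_p\mu(H_p/H_p')\le\sum_p|\Omega_p|\le n.\tag{4}$$
Every abelian quotient of $G$ is a quotient of $A$, so Theorem A follows. ∎

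## 5. Proof of Theorem B

Call $G\le\operatorname{Sym}(\Omega)$ *extremal* if $\mu(A)=n=|\Omega|$. The abelianizations of $D_8$ and $2^{1+4}_+$ are $C_2^2$ and $C_2^4$. So basic groups are extremal, and hence so are standard groups.

We prove the converse by induction on $n$, the case $n=0$ being trivial. We use three published results.

* **Kovács–Praeger** [KP1]. If $G\le S_n$ is a $p$-group with $|G/G'|=p^{n/p}$, then $G$ is the direct product of its transitive constituents. Each constituent has order $p$, except that for $p=2$ it may also have order $4$, or be $D_8$ of degree $4$, or be $2^{1+4}_+$ of degree $8$. In particular $G$ is standard.
* **Tate** [Hu, IV.4.7]. If $R\trianglelefteq G$ and a Sylow $p$-subgroup $P$ of $G$ satisfies $R\cap P\le\Phi(P)$, then $R$ has a normal $p$-complement.
* **Glauberman** [Is2, 13.8]. Suppose $K\rtimes H$ acts on a set, $K$ is transitive, $H$ is solvable and $\gcd(|K|,|H|)=1$. Then $H$ has a fixed point.

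### 5.1. Extremal $p$-groups

Let $G$ be an extremal $p$-group of exponent $p^e$. If $p^e\in\{p,4\}$, then (2) gives $n=p\log|A|$, and the Kovács–Praeger theorem applies. So assume that $q=p^{e-1}>2$. Then $e\ge2$ and $w_{e-1}>0$.

Choose an orbit $\Delta$ on which the induced group $G^\Delta$ has exponent $p^e$, and put $m=|\Delta|$. Let $\bar\Delta$ be a system of blocks of size $p$ in $\Delta$. Let $B$ be the kernel of the action of $G$ on
$$\Omega^*=(\Omega\setminus\Delta)\sqcup\bar\Delta .$$
Then $B$ embeds equivariantly in $\mathbb F_p^{\bar\Delta}$. By (3), some element of $G$ has a cycle of length at least $q$ on $\bar\Delta$. So by Lemma 3.2, $C=\varphi(B)$ is elementary abelian of order $p^d$ with $d\le m/p^e$.

The abelianization of $G/B$ is $A/C$, and $\ell_i(A)-\ell_i(A/C)=\log|C\cap p^iA|$. Also $\sum_{i<e}w_i=p^e-p^{e-1}$. By (2) and Theorem A,
$$n=\mu(A/C)+\sum_{i<e}w_i\log|C\cap p^iA|\le|\Omega^*|+d(p^e-p^{e-1})\le|\Omega^*|+m-\frac mp=n.$$
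Equality holds throughout. Thus $G/B$ is extremal on $\Omega^*$, $d=m/p^e>0$, and $C\le qA$.

By induction $G/B$ is standard. So $G/B=N/B\times M/B$, where $N$ is the pointwise stabilizer of $\Omega\setminus\Delta$, $M$ is the kernel of the action on $\bar\Delta$, and $N/B\cong G^{\bar\Delta}$ is basic.

Choose $g\in G$ with $0\ne q\varphi(g)\in C$, and write $g=xy$ with $x\in N$ and $y\in M$. The image of $g^q$ in $G/B$ lies in the derived subgroup. Nonabelian basic factors occur only for $p=2$, and then their exponent $4$ divides $q$. Hence $g^q\in B$, and so $x^q,y^q\in B$.

The element $y^q$ acts trivially outside $\Delta$ because it lies in $B$. It acts trivially on $\Delta$ because $y$ preserves every block of size $p$. So $y^q=1$, and
$$0\ne q\varphi(x)\in C .$$

Since $pC=0$, the image of $x$ in $A/C$ has order $q>2$. The only basic groups whose abelianization has exponent greater than $2$ are cyclic. So $G^{\bar\Delta}$ is cyclic and regular. Lemma 3.2 now gives $d\le1$, and therefore $m=p^e=pq$. It follows that $x$ is an $m$-cycle on $\Delta$ and that $\varphi$ is injective on $\langle x\rangle$.

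An $m$-cycle generates its own centralizer in $\operatorname{Sym}(\Delta)$, so $Z(N)\le\langle x\rangle$. The normal subgroup $N\cap G'$ of the $p$-group $N$ thus meets $Z(N)$ trivially, and so is trivial. Hence $[N,G]=1$, and $G^\Delta=\langle x\rangle$.

We conclude that $G=\langle x\rangle\times G^{\Omega\setminus\Delta}$. The second factor is extremal, so it is standard by induction. Thus $G$ is standard.

### 5.2. Arbitrary extremal groups

Let $G$ be extremal, and choose $H$ as in Section 4. Equality holds throughout (4). This has three consequences:

* $H\cap G'=H'$.
* Every $H$-orbit has prime power size greater than $1$. So we may identify $\Omega_p$ with the support of $H_p$, and $\Omega=\bigsqcup_p\Omega_p$.
* Each $H_p$ is extremal on $\Omega_p$. So $H$ is standard, by §5.1.

Write $H=\prod_jE_j$, where $E_j$ is basic with support $\Gamma_j$. We show that $G=H$.

**Step 1: $N_G(H)=H$.** Put $X=N_G(H)$. Then $[H,X]\le H\cap G'=H'$. The group $X$ permutes the orbits $\Gamma_j$ and the corresponding factors $E_j$. It acts trivially on $\prod E_j/E_j'$, so it preserves every $\Gamma_j$.

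Suppose $E_j$ is a $p$-group. A $p'$-element of $X^{\Gamma_j}$ acts trivially on $E_j/\Phi(E_j)$, so by Burnside's theorem it centralizes $E_j$. The centralizer of a transitive group is semiregular, so this element is trivial. Thus each $X^{\Gamma_j}$ has prime power order, and $X$ is nilpotent.

By Theorem A, $\mu(X/X')\le n=\mu(A)$. So the surjection $X/X'\to A$ is an isomorphism, and $HX'=X$. As $X$ is nilpotent, $X=H$.

**Step 2: $N_G(H_p)=H$ whenever $H_p\ne1$.** Let $Y$ be the pointwise stabilizer of $\Omega_p$ in $G$. It acts faithfully on $\Omega\setminus\Omega_p$ and contains the product $H_{p'}$ of the other Sylow subgroups of $H$. Hence $Y/Y'$ maps onto the $p'$-part $A_{p'}$ of $A$, and $\mu(A_{p'})=n-|\Omega_p|$.

By Theorem A, this map is an isomorphism and $Y$ is extremal on $\Omega\setminus\Omega_p$. By induction $Y$ is standard, hence nilpotent. Since $H_{p'}Y'=Y$, we get $Y=H_{p'}$.

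Now $N_G(H_p)$ preserves $\Omega_p$, so it normalizes $Y$ and hence $H$. Step 1 gives the claim.

**Step 3: $G=H$.** Let $p$ divide $|H|$. By Step 2, $H_p$ is a Sylow subgroup of its normalizer, and hence of $G$. Let $R$ be the kernel of the map from $G$ onto the $p$-part of $A$. Then $R\cap H_p=[H_p,H_p]\le\Phi(H_p)$. By Tate's theorem $R$ has a normal $p$-complement, and therefore so does $G$.

Intersecting these complements gives $G=K\rtimes H$ with $\gcd(|K|,|H|)=1$.

Suppose that $K$ has an orbit $\Sigma$ with $|\Sigma|>1$. If $\Sigma\subseteq\Gamma_j$, then $\Sigma$ is a block for $E_j$. Its size would divide both $|H|$ and $|K|$, which is impossible. So for every $j$ the set $\Sigma$ contains a point outside $\Gamma_j$. This point is fixed by $E_j$, so $E_j$ preserves $\Sigma$.

Thus $H$ preserves $\Sigma$, and by Glauberman's lemma it fixes a point. But $H$ has no fixed points. Hence $K=1$ and $G=H$.

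This proves the first assertion of Theorem B. Applied with $n=\mu(G)$, it gives the "only if" part of the second assertion. Conversely, a direct product as in the theorem has a standard representation of degree $\mu(G/G')$, so Theorem A gives $\mu(G)=\mu(G/G')$. ∎

## 6. Proof of Theorem C

An abelian quotient of $G$ is isomorphic to a subgroup of $A=G/G'$, so it suffices to bound $\operatorname{rdim}_k(A)$.

Let $p^s$ be the order of the group of $p$-power roots of unity in $k$. If that group is infinite, take any $s\ge2$ with $p^s\ge|G|$. Let $W\le k^*$ be the subgroup of order $p^s$.

A cyclic group of order $p^a$ has a faithful representation over $k$ of dimension $p^{(a-s)_+}$. So (1) gives
$$\operatorname{rdim}_k(A)\le d(A)+\sum_{i\ge0}v_i\,\ell_{s+i}(A).\tag{5}$$
For $s>1$ the right side is not a nonnegative combination of the $\ell_i$, because $d(A)=\ell_0(A)-\ell_1(A)$. We handle this term using determinants, which requires a variant of Lemma 3.2.

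For a set $\Lambda$ put $W_0(\Lambda)=\{z\in W^\Lambda:\prod_\lambda z_\lambda=1\}$.

**Lemma 6.1.** *Let a $p$-group $Q$ act transitively on $\Lambda$, and suppose some $g\in Q$ has a cycle of length at least $p^t$, where $t\ge0$. Put $D=|\Lambda|/p^t$. Then*
$$c_Q(W_0(\Lambda))\le tD+\frac{D-1}{p-1}.$$

*Proof.* We use induction on $|Q|$. If $Q$ is cyclic, a generator fixes only the constant vectors $(z,\dots,z)$ with $z^{|\Lambda|}=1$. Lemma 3.1(3) gives the bound $\log|\Lambda|=t+\log D$, which suffices.

Otherwise choose a maximal subgroup $N$ containing $g$. If $N$ is transitive, apply induction. If not, $N$ has $p$ orbits $\Lambda_1,\dots,\Lambda_p$, and each contains a cycle of length at least $p^t$ of a conjugate of $g$.

The quotient of $W_0(\Lambda)$ by $\prod_uW_0(\Lambda_u)$ is $W_0(\{1,\dots,p\})$, on which $Q$ acts through a $p$-cycle. By Lemma 3.1(3) this quotient contributes at most $1$. Induction now gives
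$$c_Q(W_0(\Lambda))\le1+p\Big(\frac{tD}p+\frac{D/p-1}{p-1}\Big)=tD+\frac{D-1}{p-1}.\qquad∎$$

### 6.1. Reduction to one irreducible constituent

Let $V=V_1\oplus\dots\oplus V_h$ be a faithful representation of $G$ over $k$, with $V_j$ irreducible of dimension $m_j$.

Under our hypotheses on $k$, every irreducible $k$-representation of a $p$-group is induced from a one-dimensional $k$-representation of a subgroup (see [LP]). So $m_j=p^{r_j}$, and in a suitable basis the image $P_j$ of $G$ in $\operatorname{GL}(V_j)$ consists of monomial matrices with nonzero entries in $W$. Let $\bar P_j$ be the transitive group induced on the set $\Lambda_j$ of coordinate lines.

Let $P_j$ have exponent $p^{e_j}$, and put
$$t_j=(e_j-s)_+,\qquad D_j=m_j/p^{t_j},\qquad \sigma_j=c_{P_j}\big(P_j\cap\operatorname{SL}(V_j)\big).$$
The kernel of $P_j\to\bar P_j$ has exponent dividing $p^s$. So $\bar P_j$ has exponent at least $p^{t_j}$.

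Fix $i\ge0$. Let $Q_j=\bar P_j^{[r_j-i]}$ if $t_j>i$, and $Q_j=1$ otherwise. The kernel of $G\to\prod Q_j$ has exponent dividing $p^{s+i}$. As in Proposition 4.1, Lemma 3.3 yields
$$\ell_{s+i}(A)\le\sum_{j:\,t_j>i}\big((t_j-i)D_j-\gamma(D_j)\big).\tag{6}$$

Next let $S$ be the kernel of the map $G\to W^h$ given by the determinants on the $V_j$. Then $A/\varphi(S)$ is generated by $h$ elements and has exponent dividing $p^s$. Hence $p^sA\le\varphi(S)$, and
$$d(A)=d(A/p^sA)\le h+\log|\varphi(S):p^sA|.$$
By Lemma 3.1, $\log|\varphi(S)|\le c_G(S)\le\sum\sigma_j$. So
$$d(A)+\ell_s(A)\le\sum_j(1+\sigma_j).\tag{7}$$

In (5), use (7) for $d(A)+\ell_s(A)$. Use (6) for the remaining terms, whose coefficients $v_0-1,v_1,v_2,\dots$ are nonnegative. By (1) we obtain $\operatorname{rdim}_k(A)\le\sum_jR_j$, where, omitting the index $j$,
$$R=\begin{cases}1+\sigma,&t=0,\\[2pt] 1+\sigma+m-(t+1)D-\gamma(D)\,(p^t-p^{t-1}-1),&t\ge1.\end{cases}\tag{8}$$
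It remains to prove that $R\le m$ for odd $p$ and $R\le3m/2$ for $p=2$.

### 6.2. Bounding $R$

The diagonal subgroup of $P\cap\operatorname{SL}(V)$ lies in $W_0(\Lambda)$. So Lemma 3.1 gives
$$\sigma\le c_{\bar P}(W_0(\Lambda))+c(\bar P).\tag{9}$$

**The case $t=0$.** If $m=1$, then $R=1$. If $m\ge p$, then Lemma 3.3 with $e=1$ gives $c(\bar P)\le m/p$. By (9) and Lemma 6.1,
$$R\le1+\frac{m-1}{p-1}+\frac mp .$$
For $p=2$ the right side equals $3m/2$. For $p\ge3$ it is at most $\frac12+\frac{5m}6\le m$.

**The case $t\ge1$.** By (9) and Lemmas 6.1 and 3.3, $1+\sigma\le(2t+1)D-2\gamma(D)$. Substituting in (8),
$$R\le m+tD-\gamma(D)\,(p^t-p^{t-1}+1).\tag{10}$$

If $p=2$, then $tD=tm/2^t\le m/2$, so $R\le3m/2$.

If $p$ is odd and $D\ge p$, then $\gamma(D)\ge(p-2)D/p\ge D/3$. Also $p^t-p^{t-1}+1\ge2\cdot3^{t-1}+1\ge3t$. So (10) gives $R\le m$.

Finally let $p$ be odd and $D=1$. Then $m=p^t$, and (8) reads $R=m+\sigma-t$. Choose $g\in P$ of order $p^sm$. It permutes the coordinate lines in an $m$-cycle, and $g^m$ is a scalar $\zeta$ that generates $W$. Since $m$ is odd, $\det g=\zeta$.

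An element of $C_P(g)$ permutes the lines as some power of $g$ does. A diagonal element of $C_P(g)$ is a scalar in $W=\langle g^m\rangle$. Hence $C_P(g)=\langle g\rangle$. The centralizer of $g$ in $P\cap\operatorname{SL}(V)$ is therefore $\langle g^{p^s}\rangle$, which has order $p^t$. Lemma 3.1(3) gives $\sigma\le t$, so $R\le m$.

This proves both inequalities.

### 6.3. Sharpness and essential dimension

Abelian groups give equality in part 1. For part 2, the group $C_4\circ D_8\le\operatorname{GL}_2(k)$ has abelianization $C_2^3$, whose representation dimension is $3$.

Karpenko and Merkurjev [KM] proved that $\operatorname{ed}_k(P)=\operatorname{rdim}_k(P)$ for every $p$-group $P$ when $\operatorname{char}k\ne p$ and $k$ contains a primitive $p$th root of unity. This gives the statements about essential dimension. ∎

## References

[EP] D. Easdown and C. E. Praeger, *On minimal faithful permutation representations of finite groups*, Bull. Austral. Math. Soc. 38 (1988), 207–220.

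[Fr] C. Franchi, *On minimal degrees of permutation representations of abelian quotients of finite groups*, Bull. Aust. Math. Soc. 84 (2011), 408–413.

[Hu] B. Huppert, *Endliche Gruppen I*, Springer, 1967.

[Is1] I. M. Isaacs, *The number of generators of a linear $p$-group*, Canad. J. Math. 24 (1972), 851–858.

[Is2] I. M. Isaacs, *Character Theory of Finite Groups*, Academic Press, 1976.

[Jo] D. L. Johnson, *Minimal permutation representations of finite groups*, Amer. J. Math. 93 (1971), 857–866.

[KM] N. A. Karpenko and A. S. Merkurjev, *Essential dimension of finite $p$-groups*, Invent. Math. 172 (2008), 491–508.

[KP1] L. G. Kovács and C. E. Praeger, *Finite permutation groups with large abelian quotients*, Pacific J. Math. 136 (1989), 283–292.

[KP2] L. G. Kovács and C. E. Praeger, *On minimal faithful permutation representations of finite groups*, Bull. Austral. Math. Soc. 62 (2000), 311–317.

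[LP] C. R. Leedham-Green and W. Plesken, *Some remarks on Sylow subgroups of general linear groups*, Math. Z. 191 (1986), 529–535.

[Mo] A. Moretó, *On the minimal dimension of a faithful linear representation of a finite group*, arXiv:2102.01463.

[MR] A. Meyer and Z. Reichstein, *Some consequences of the Karpenko–Merkurjev theorem*, arXiv:0811.2517.

[Ne] P. M. Neumann, *Some algorithms for computing with finite permutation groups*, in: Proceedings of Groups–St Andrews 1985, London Math. Soc. Lecture Note Ser. 121, 59–92.

[PS] C. E. Praeger and C. Schneider, *The contribution of L. G. Kovács to the theory of permutation groups*, arXiv:1503.00356.
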